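\documentclass[reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}

\title[Undecidability for $3$-adic Cantor sets]{Undecidability for $3$-adic Cantor sets:\\ the Erd\H{o}s problem for linear recurrences, and infinite families of intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s conjectured that only finitely many powers of $2$ omit the ternary digit $2$. This paper shows that the same question for linear recurrence sequences is undecidable. For one fixed recurrence of order $7$, no algorithm can tell from the initial values whether only finitely many terms omit the digit $2$, or whether any term does.

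The paper also treats the intersections of multiplicative translates of the $3$-adic Cantor set that were introduced to study the conjecture. Abram, Bolshakov and Lagarias analyzed their Hausdorff dimensions in several infinite families, with multipliers that are polynomials in $3^k$. When several multipliers are allowed, such families are universal. Up to a constant factor, the sequence of dimensions can be $f(k)/k$ for any integer function $0\le f(k)\le k$ computable in space $O(k)$. Hence no algorithm determines the limiting dimension of a family, and the limit can be a noncomputable number. Deciding whether one given intersection has positive dimension is PSPACE-complete.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\Sigma_3$ for the $3$-adic Cantor set, consisting of the elements of $\ZZ_3$ with no digit $2$. The rational integers in $\Sigma_3$ are the sums of distinct powers of $3$. For positive integers $M_1,\dots,M_r$ put
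\[
\sC(1,M_1,\dots,M_r):=\{x\in\Sigma_3 : M_ix\in\Sigma_3 \text{ for } 1\le i\le r\}.
\]
Abram and Lagarias \cite{AL} showed that each such set is described by a finite automaton, from which its Hausdorff dimension can be computed. They then asked how the dimension varies with the multipliers. Their paper and its sequel with Bolshakov \cite{ABL} examine $\sC(1,M)$ as $M$ runs through four infinite families,
\[
L_k=\tfrac12(3^k-1),\quad N_k=3^k+1,\quad P_k=2\cdot 3^k+1,\quad Q_k=3^{2k}-3^k+1 .
\]
The dimension tends to $0$ along $L_k$ and is constant along $N_k$ and $Q_k$. Along $P_k$ it is not monotonic, and only bounds were obtained. Each family needed its own analysis, and \cite{ABL} searches for simple statistics of ternary digits that would predict the dimension.

That work was motivated by a problem of Erd\H{o}s on the digits of $2^n$. This paper asks whether there is a general method for problems of either kind: one that decides questions of Erd\H{o}s type for linear recurrences, or one that finds the dimensions in an infinite family. We prove that neither method exists.

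\subsection{The Erd\H{o}s problem and linear recurrences}

Erd\H{o}s \cite{Erd} conjectured that $2^n\notin\Sigma_3$ for $n\ge 9$. The weak form of the conjecture says that there are only finitely many exceptions. Narkiewicz \cite{Nar} showed that there are $O(X^{\log_32})$ exceptions $n\le X$, and Yu \cite{Yu} recently lowered the exponent. Lagarias \cite{Lag} viewed the problem dynamically: he fixed the recurrence $u_{n+1}=2u_n$ and varied the initial value.

We also fix a recurrence and vary the initial values. For an integer sequence $u=(u_n)_{n\ge0}$, define its set of \emph{exceptional indices} to be
\[
E(u):=\{n\ge 0: u_n\in\Sigma_3\}.
\]
We exhibit a recurrence of order $7$ for which both emptiness and finiteness of $E(u)$ are undecidable. This is a counterpart for the Erd\H{o}s problem of the theorems of Conway \cite{Con} and Kurtz and Simon \cite{KS} on generalizations of the $3x+1$ problem.

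These results concern the general problems. We do not prove Erd\H{o}s's conjecture for $2^n$, or the Exceptional Set Conjecture of \cite{Lag}, and we do not claim that either is unprovable.

\subsection{Related work}

Replacing $\Sigma_3$ by $\{0\}$ in the definition of $E(u)$ gives the Skolem problem, for which decidability has just been announced, see \cite{Bac}. Various first-order theories involving linear recurrences are known to be undecidable, see Karimov, Nieuwveld and Ouaknine \cite{KNO}. Our problem has only one unknown, the index $n$, and a fixed target set.

Several ideas in the proofs come from earlier work. Simulating machines by tilings goes back to Wang \cite{Wan} and Berger \cite{Ber}. Hochman and Meyerovitch \cite{HM} used it to realize noncomputable numbers as entropies, and their theorem is the model for Corollary \ref{cor:limits}. Endrullis, Shallit and Smith \cite{ESS} obtained undecidable problems by having a finite automaton compare a word with a shifted copy of itself. Packing many unknowns into the digits of one, and testing them against digit masks, is standard in work on Hilbert's tenth problem, see Jones \cite{Jon}.

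The difficulty here is that the test ``no digit $2$'' applies to every digit, so the unwanted terms of a product cannot be ignored. Moreover $\Sigma_3$ contains no three-term arithmetic progression, while the square of a sparse $0,1$ polynomial has coefficients $0,1,2$. We cancel the diagonal terms of the square against a linear term, and use this cancellation to run a finite automaton.

\subsection{Roadmap}

The theorems are stated in Section \ref{sec:results}, and Section \ref{sec:machines} fixes conventions on machines and tilings. Section \ref{sec:families} treats infinite families. Section \ref{sec:quadratic} encodes computations in the values of one quadratic polynomial, and Section \ref{sec:lrs} deduces the results on recurrences. Sections \ref{sec:quadratic} and \ref{sec:lrs} do not depend on Section \ref{sec:families}.

\section{Results}\label{sec:results}

\subsection{Linear recurrences}

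\begin{thm}\label{thm:lrs} {\rm (Undecidability of the Erd\H{o}s problem for recurrences)}
There is a power $B>1$ of $3$ with the following properties. Consider integer sequences $u$, given by $u_0,\dots,u_6$, that satisfy the linear recurrence with characteristic polynomial
\[
(X-1)^3(X-B)^2(X-B^2)^2 .
\]

(1) It is undecidable whether $E(u)$ is nonempty. This problem is $\Sigma^0_1$-complete.

(2) It is undecidable whether $E(u)$ is finite. This problem is $\Sigma^0_2$-complete.

(3) If ZFC is consistent, then one can write down initial values for which $E(u)$ is empty, but ZFC does not prove that $E(u)$ is finite.
\end{thm}

All sequences used in the proof have positive terms. They come from a statement about polynomials in one variable. By a \emph{program} we mean a nonempty binary word $p$ coding a Turing machine with binary tape alphabet and a designated signal state. Let $S(p)$ be the set of times at which this machine, started on a blank tape, is in the signal state.

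\begin{thm}\label{thm:quad} {\rm (Three polynomials)}
There are rational numbers $\alpha,\eta\in\Sigma_3$ and a quadratic polynomial $P\in\ZZ[X]$ with the following property. From any program $p$ one can compute $n_0\in\NN$ such that the set
\begin{equation}\label{eq:three}
\{n\in\NN:\ n,\ \ n+\alpha,\ \ P(n+n_0)+\eta\ \text{ all lie in }\Sigma_3\}
\end{equation}
is in bijection with $S(p)$.
\end{thm}

The degree $2$ is minimal, because linear conditions are recognized by finite automata. In the same way, the triple root in Theorem \ref{thm:lrs} is needed when all roots are powers of $3$.

\begin{prop}\label{prop:double}
Emptiness and finiteness of $E(u)$ are decidable for integer recurrence sequences whose characteristic roots lie in $\{1,3,9,\dots\}$ and have multiplicity at most $2$.
\end{prop}

\subsection{Infinite families}

An \emph{infinite family} is a sequence of sets
\[
\sF_k=\sC\bigl(1,p_1(3^k),\dots,p_r(3^k)\bigr),\qquad k\ge3,
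\]
given by polynomials $p_i\in\QQ[X]$ whose values $p_i(3^k)$ are positive integers. The four families in the introduction have $r=1$.

\begin{thm}\label{thm:univ} {\rm (Universality of infinite families)}
Let $f:\NN\to\NN$ satisfy $f(k)\le k$ and be computable in space $O(k)$. Then there are an integer $m\ge 1$ and an infinite family such that
\[
\dim_H(\sF_k)=\frac{f(k)}{k}\cdot\frac{\log_32}{m}\qquad\text{for all }k\ge3 .
\]
Each multiplier is either independent of $k$ or of the form $N_{mk+c}$ with $c$ fixed. The family can be computed from a linear bounded automaton for $f$.
\end{thm}

For example, one family has positive dimension exactly when $k$ is prime. Another has positive dimension exactly when $2^k$ omits the digit $2$.

\begin{cor}\label{cor:limits}
(1) No algorithm distinguishes families with $\dim_H(\sF_k)=0$ for all $k$ from families whose dimensions converge to a positive limit.

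(2) Let $\gamma\in[0,1]$ be the limit of a computable sequence of rationals. Then for some $m\ge1$ and some family, $\dim_H(\sF_k)\to\gamma\,(\log_32)/m$. In particular the limiting dimension can be noncomputable.
\end{cor}

The automata of \cite{AL} can have exponentially many states. The next result shows that no polynomial time method exists unless $\mathrm{P}=\mathrm{PSPACE}$.

\begin{thm}\label{thm:pspace} {\rm (Individual intersections)}
Given $M_1,\dots,M_r$ in ternary, it is PSPACE-complete to decide whether $\dim_H(\sC(1,M_1,\dots,M_r))>0$.
\end{thm}

\subsection{Notation}

We put $\NN=\{0,1,2,\dots\}$. The \emph{support} of $x\in\Sigma_3$ is the set $A\subset\NN$ with $x=\sum_{a\in A}3^a$. Two elements of $\Sigma_3$ add without carries, so their sum lies in $\Sigma_3$ exactly when their supports are disjoint. In particular, for $x\in\Sigma_3$ with support $A$,
\begin{equation}\label{eq:dist}
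N_d\,x\in\Sigma_3\iff\text{no two elements of $A$ are at distance $d$}.
\end{equation}

\section{Machines and tilings}\label{sec:machines}

\subsection{Linear bounded automata}

We use standard facts from \cite{HU} and \cite{Rog}. Here a \emph{linear bounded automaton} (LBA) is a deterministic one-tape Turing machine that always halts and never leaves its input cells. Any terminating computation in linear space can be done by an LBA, and some fixed LBA has a PSPACE-complete acceptance problem.

A \emph{configuration} is a word with one entry per cell. The entry records the tape symbol, whether the cell is the left or right end, and the state if the head is there. Each entry of the next configuration depends only on the same cell and its two neighbors. Thus the pairs (configuration, successor), read as words of pairs of entries, form a regular language.

The set of programs with $S(p)\ne\emptyset$ is $\Sigma^0_1$-complete. The set of programs with $S(p)$ finite is $\Sigma^0_2$-complete. Since $k$ steps of $p$ can be simulated in space $O(|p|+k)$, there is a fixed LBA $\sU$ that accepts the word $p\star\square^k$ exactly when $k\in S(p)$. Here $\star$ and $\square$ are new letters.

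\subsection{Helical tilings}

\begin{defn}
A \emph{tile system} is a finite set $\Gamma$ with an element $o\in\Gamma$ and relations $H,V\subset\Gamma^2$, where $H$ contains no pair $(\sigma,\sigma)$. A \emph{helix of width $k$} is a sequence $(\sigma_i)_{i\ge0}$ in $\Gamma$ such that
\[
\sigma_0=o,\qquad(\sigma_i,\sigma_{i+1})\in H,\qquad(\sigma_i,\sigma_{i+k})\in V\qquad(i\ge0).
\]
\end{defn}

\begin{lem}\label{lem:helix}
Suppose an LBA started on $k$ blank cells halts with exactly $f(k)$ cells marked. Then one can construct a tile system with the following property. For each $k\ge3$, the helices of width $k$ are obtained from one fixed sequence by independent binary choices at a fixed set of positions. This set has exactly $f(k)$ elements in $[tk,(t+1)k)$ for all large $t$.
\end{lem}

\begin{proof}
Write the configurations one after another as rows $t=0,1,2,\dots$, repeating the halting row forever. The tile at a cell records:
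\begin{itemize}
\item the entries of the cell and of its neighbors in the row;
\item the tag $\min(t,2)$;
\item the parity of the position of the cell in the whole sequence;
\item an arbitrary extra bit, if the cell is marked.
\end{itemize}
Let $o$ be the first tile, which is the same for all $k\ge 3$.

The relation $H$ requires that parities alternate, and that the second tile is a left end exactly when the first is a right end. At such a step the tag advances by the rule $0\to1\to2\to2$. At other steps the tag is unchanged and shared entries agree. Cells with tag $0$ must be blank, and only their left end carries the head. The relation $V$ requires that the tag advances, and that the central entry of the second tile follows from the entries of the first by the rule of the machine. Neither relation involves the extra bit.

The computation on $k$ cells gives a helix of width $k$ for every choice of extra bits. Conversely, in any helix of width $k$, the relation $V$ makes $\sigma_k$ a left end with tag $1$. By $H$, such a tile directly follows the first row. So the first row is the initial configuration on $k$ cells, and $V$ then determines all later entries.
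\end{proof}

\section{Infinite families of intersections}\label{sec:families}

\subsection{The multipliers}

Fix a tile system with $\Gamma=\{1,\dots,s\}$. Put $g=s+1$, $R=13s^2$ and
\[
\omega_i=g(i+Ri^2+R^2i^3),\qquad 1\le i\le2s .
\]
A sum of three of these numbers determines the first three power sums of the indices. It therefore determines the indices up to order. For $\sigma\in\Gamma$ set
\[
a_\sigma=\omega_{2\sigma-1},\qquad b_\sigma=\omega_{2\sigma},\qquad d_\sigma=b_\sigma-a_\sigma .
\]
We obtain two properties.
\begin{enumerate}
\item[(O1)] A nonzero difference $\omega_i-\omega_j$ determines $i$ and $j$.
\item[(O2)] The equation $d_\sigma+d_\tau=d_\rho$ has no solution.
\end{enumerate}
Put $\Lambda=\omega_{2s}$ and $m=10\Lambda$. Let $\sD\subset g\ZZ$ consist of all $d_\sigma$, together with all
\[
m+\omega'-\omega,\qquad\omega\in\{a_\sigma,b_\sigma\},\quad\omega'\in\{a_\tau,b_\tau\},\quad(\sigma,\tau)\in H .
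\]
The following multisets are called \emph{windows}:
\begin{gather*}
W_0=\{0,0\}\cup\{\pm d_\tau:\tau\in\Gamma\},\\
\{a_\sigma,b_\sigma\}\cup\{\epsilon m+a_\tau:\tau\in\Gamma\},\qquad
\{a_\sigma,b_\sigma\}\cup\{\epsilon m+b_\tau:\tau\in\Gamma\}.
\end{gather*}
Here $\sigma\in\Gamma$ and $\epsilon=\pm1$, with the case $(\sigma,\epsilon)=(o,-1)$ omitted. Each window lies in $g\ZZ$, has at most $2s+2$ elements, and has diameter at most $m+\Lambda$.

Let $\sF_k$ be the intersection defined by the multiplier $1$ and the following multipliers.
\begin{enumerate}
\item[(M1)] $N_d$, for $1\le d\le 3m/2$ with $d\notin\sD$.
\item[(M2)] $N_{mk+b_\tau-a_\sigma}$, for $(\sigma,\tau)\notin V$.
\item[(M3)] $M_W=\sum_{i\in W}3^{\max W-i}$, for each window $W$.
\end{enumerate}
If $x\in\Sigma_3$ has support $A$, then
\begin{equation}\label{eq:window}
M_Wx=\sum_{j}c_j\,3^{j+\max W},\qquad c_j=\#\{i\in W: j+i\in A\},
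\end{equation}
where $i$ is counted with multiplicity.

\subsection{Structure of the intersection}

\begin{prop}\label{prop:structure}
For $k\ge3$, the nonzero elements of $\sF_k$ are exactly the numbers
\begin{equation}\label{eq:code}
\sum_{i\ge0}3^{j+im}\bigl(3^{a_{\sigma_i}}+3^{b_{\sigma_i}}\bigr),
\end{equation}
where $j\ge-a_o$ is an integer and $(\sigma_i)$ is a helix of width $k$.
\end{prop}

\begin{proof}
Given a support $A$, say that $j\in\ZZ$ is a \emph{site with label $\sigma$} if $j+a_\sigma$ and $j+b_\sigma$ lie in $A$.

Let $x\in\sF_k$ have support $A\ne\emptyset$. By (M1) and \eqref{eq:dist}, every distance up to $3m/2$ between distinct elements of $A$ lies in $\sD$. Such a distance is a multiple of $g$. If it is less than $9\Lambda$, it is some $d_\sigma$.

\emph{Step 1: no $c_j$ in \eqref{eq:window} equals $2$.} Suppose $c_j\ne0$. Then $c_{j-1}=\dots=c_{j-g+1}=0$. Otherwise two elements of $A$ would be at a distance at most $m+\Lambda+g$ that is not divisible by $g$. All carries in \eqref{eq:window} are at most $s+1<3^{g-1}$, so no carry survives these $g-1$ places. The digit at $c_j$ is therefore $c_j\bmod3$, and it is not $2$.

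\emph{Step 2: $A$ splits into pairs.} Step 1 for $W_0$ shows that each element of $A$ has a partner in $A$ at some distance $d_\sigma$. If it had two partners, the three mutual distances would contradict (O2). So $A$ is a disjoint union of pairs $\{j+a_\sigma,j+b_\sigma\}$.

\emph{Step 3: sites propagate.} Let $j$ be a site with label $\sigma$, and let $(\sigma,\epsilon)\ne(o,-1)$. Step 1 for the two corresponding windows gives elements $j+\epsilon m+a_\tau$ and $j+\epsilon m+b_{\tau'}$ of $A$. Their distance is some $d_\rho$, so $\tau=\tau'$ by (O1). Thus $j+\epsilon m$ is a site.

Now let $j$ be the site of the pair containing $\min A$. By Step 3 its label is $o$, and each $j+im$ with $i\ge 0$ is a site, with label $\sigma_i$ say. Every element of $A$ is within $6\Lambda$ of a member of one of these pairs, so by Step 2 it belongs to that pair. The distance $m+b_{\sigma_{i+1}}-a_{\sigma_i}$ lies in $\sD$, and (O1) gives $(\sigma_i,\sigma_{i+1})\in H$. The distance $mk+b_{\sigma_{i+k}}-a_{\sigma_i}$ occurs in $A$, and (M2) gives $(\sigma_i,\sigma_{i+k})\in V$. Hence $x$ has the form \eqref{eq:code}.

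Conversely, let $x$ have the form \eqref{eq:code}. The conditions from (M1) and (M2) hold by \eqref{eq:dist} and (O1). The nonzero $c_j$ in \eqref{eq:window} occur in a single class modulo $g\ge2$. So it suffices to show that $c_j\in\{0,1,3\}$ for every window and every $j$.

A translate $j+W_0$ meets at most one pair. If $j\in A$ then $c_j=3$. Otherwise $c_j\le1$, by (O2).

Any other window has a near part $\{a_\sigma,b_\sigma\}$ and a far part. By (O1), a translate of the far part contains at most one element of $A$. If both near positions are occupied, then $j$ is a site with label $\sigma$. In that case $j+\epsilon m$ is also a site, and $c_j=3$.

It remains to consider an occupied near position $j+\omega$ together with an occupied far position $j+\epsilon m+\omega'$. These elements belong to adjacent sites, say $j+\omega=j_1+\psi$ and $j+\epsilon m+\omega'=j_1+\epsilon m+\psi'$, where $\psi,\psi'$ are offsets of the labels at those sites. Adjacent labels differ, so $\omega'-\omega=\psi'-\psi\ne0$. By (O1) we get $\psi=\omega$. Hence $j=j_1$ is a site with label $\sigma$, and again $c_j=3$.
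\end{proof}

\subsection{Hausdorff dimension}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Apply Proposition \ref{prop:structure} to the tile system of Lemma \ref{lem:helix}. Let $K$ be the set of numbers \eqref{eq:code} with $j=-a_o$. Then $\sF_k=\{0\}\cup\bigcup_{i\ge0}3^iK$, so $\dim_H(\sF_k)=\dim_H(K)$.

Choose the extra bits independently and uniformly. This defines a probability measure on $K$. Each ball of radius $3^{-n}$ centered in $K$ has mass $2^{-nf(k)/(mk)+O(1)}$, with an implied constant that does not depend on the ball. Hence $\dim_H(K)=\frac{f(k)}{mk}\log_32$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limits}]
For (1), given a Turing machine, let $f(k)=k$ if it halts within $k$ steps, and $f(k)=0$ otherwise.

For (2), we may assume that the approximating rationals lie in $[0,1]$. Run a machine that lists them for $k$ steps. Let $\gamma_k$ be the last one listed, or $0$ if there is none, and put $f(k)=\lfloor k\gamma_k\rfloor$. This function is computable in linear space, and $f(k)/k\to\gamma$. A noncomputable example is $\gamma=\sum2^{-i}$, summed over the indices $i\ge1$ of halting machines.
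\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pspace}]
The vertices of the automaton in \cite{AL} are vectors of carries. They have polynomial length, and edges can be computed in polynomial time. The dimension is $\log_3$ of the spectral radius of the reachable part. It is therefore positive exactly when some reachable vertex has two outgoing edges that both lie on cycles. This can be tested in nondeterministic polynomial space, hence in polynomial space by Savitch's theorem.

For hardness, fix an LBA with a PSPACE-complete acceptance problem. Arrange that it halts with one marked cell if it accepts, and with none otherwise. Given an input of length $k\ge3$, modify Lemma \ref{lem:helix} so that tiles with tag $0$ record their column and spell out this input. Then $s=O(k)$. So $m$, the number of multipliers and their lengths are all polynomial in $k$, and the multipliers can be written down in polynomial time. As in the proof of Theorem \ref{thm:univ}, the set $\sF_k$ has positive dimension exactly when the input is accepted.
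\end{proof}

\section{Quadratic polynomials and the Cantor set}\label{sec:quadratic}

We prove Theorem \ref{thm:quad} in three stages. We first express a computation of $\sU$ as a linear equation among binary prefixes of two integers. We then turn this into conditions on the coefficients of a quadratic expression in generating functions. Finally we substitute powers of $3$ for the variables.

\subsection{Computations and binary prefixes}

Regard the input $p\star\square^k$ as a configuration $c_0$, whose successor is the true initial configuration of $\sU$. Use a disjoint alphabet for all later configurations, so that they do not contain $\star$. Halting configurations now have no successor. With a separator $\#$, an accepting computation is a word $\#c_0\#c_1\cdots\#c_t$.

Identify the letters with distinct positive even integers, with $\#=2$. Fix $b=2^h\ge16$ larger than $\frac32$ times every letter. For a word $w=w_1\cdots w_T$ put
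\[
[w]=\sum_{i=1}^Tw_i\,b^{2(T-i)} .
\]
Suppose that $w_1=\#$, and that the last $\#$ in $w$ is $w_{T-\ell+1}$. Put $x=[w]$, and $w_i=0$ for $i\le0$. Then
\begin{equation}\label{eq:delay}
x+\frac x2+\Bigl\lfloor\frac{x}{b^{2\ell-1}}\Bigr\rfloor=\sum_{i=1}^T\Bigl(b\,w_{i-\ell}+\tfrac32w_i\Bigr)b^{2(T-i)} .
\end{equation}
So the base $b^2$ digits of this number code the pairs $(w_{i-\ell},w_i)$.

We use two deterministic automata $\sA_1,\sA_2$. They read binary digits from the least significant end, with $2h$ bits forming one base $b^2$ digit. The automaton $\sA_i$ has state set $Q_i$, initial state $\iota_i$ and one final state $f_i$. We write $\delta$ for both transition functions. Listing digits from the most significant end, the final state is reached on exactly the following strings.
\begin{itemize}
\item For $\sA_1$: the strings $\star v$, where $v$ is a word of letters that contains $\#$ but not $\star$.
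\item For $\sA_2$: the strings coding a word of pairs
\begin{equation}\label{eq:pairs}
(0,\star)(0,\square)^k\,(\#c_1',\#c_1'')\cdots(\#c_t',\#c_t''),\qquad k\ge0,\ t\ge1,
\end{equation}
where each $c_i''$ is the successor of the configuration $c_i'$, and $c_t''$ is accepting.
\end{itemize}
Both languages are regular. In each, the digit that is read last occurs only once. By copying states and adding dead states, we may therefore assume the following.
\begin{enumerate}
\item[(A1)] No transition enters $\iota_i$ or leaves $f_i$. Every state other than $f_i$ has both of its transitions.
\item[(A2)] A state determines the number of bits read modulo $2h$. In particular there are no loops.
\item[(A3)] There are states $\mu,\nu\in Q_1$ that every run from $\iota_1$ to $f_1$ visits exactly once. It is in $\mu$ after one bit, and in $\nu$ just after it first reads a base $b$ digit equal to $\#$.
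\end{enumerate}

The automata do not depend on the program $p$. It enters only through the \emph{roots}
\[
\rho_1=[\#p],\qquad\rho_2=\tfrac32\rho_1 .
\]
Call $x\in\NN$ \emph{$i$-good} if, for some $t$, its lowest $t$ bits lead $\sA_i$ from $\iota_i$ to $f_i$, and $\lfloor x/2^t\rfloor=\rho_i$. Its \emph{chain} consists of the points $(\lfloor x/2^j\rfloor,q_j)$ for $0\le j\le t$, where $q_j$ is the state after $j$ bits. If $x$ is $1$-good, let $(x_\mu,\mu)$ and $(x_\nu,\nu)$ be the points of its chain with states $\mu$ and $\nu$. A \emph{solution} is a pair $(x,y)$ such that $x$ is $1$-good, $y$ is $2$-good, and
\[
y=x+x_\mu+x_\nu .
\]

\begin{lem}\label{lem:solutions}
The solutions are in bijection with $S(p)$.
\end{lem}

\begin{proof}
The $1$-good numbers are the $x=[w]$ with $w=\#p\star v$, where $v$ contains $\#$ but not $\star$. For such $x$, the number $y=x+x_\mu+x_\nu$ is given by \eqref{eq:delay}. It has $T$ digits in base $b^2$, while $\rho_2$ has $|p|+1$. So $y$ is $2$-good exactly when $\ell\ge|p|+1$ and the pairs $(w_{i-\ell},w_i)$ with $i>|p|+1$ form a word \eqref{eq:pairs}.

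Suppose this holds. The pairs with first entry $0$ are those with $i\le\ell$, so $w_1\cdots w_\ell=\#p\star\square^k$. For $i>\ell$ we have $w_i=\#$ exactly when $w_{i-\ell}=\#$. Since the last $\#$ is $w_{T-\ell+1}$, the word $w$ consists of rows of length $\ell$. Each row after the first is the successor of the one before, and the last row is accepting. Thus $k\in S(p)$, and $w$ is the unique accepting computation on $p\star\square^k$. Conversely, each accepting computation gives a solution.
\end{proof}

\begin{lem}\label{lem:sidon}
Let $(x,y)$ be a solution. Let $A_q$ be the set of numbers that occur with state $q$ on its two chains. If $q\ne q'$, then no positive integer is a difference of two elements of $A_q$ and also of two elements of $A_{q'}$.
\end{lem}

\begin{proof}
Along a chain, each number is at least twice the next. By (A2), two elements of $A_q$ differ by a factor of at least $2^8$. Their difference is then within $1\%$ of the larger one. This proves the lemma when $q,q'$ belong to the same automaton.

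In base $b$, the root $\rho_1$ begins with the digits $2,0$, and $\rho_2$ begins with $3,0$. So the numbers on the first chain lie in $2^{\ZZ}\cdot[2,2+\frac1{16})$, and those on the second lie in $2^{\ZZ}\cdot[3,3+\frac1{16})$. The differences in question therefore lie in the disjoint sets $2^\ZZ\cdot(1.9,2.1)$ and $2^\ZZ\cdot(2.9,3.1)$.
\end{proof}

\subsection{Colorings and generating functions}

The set of \emph{colors} is $Q=Q_1\sqcup Q_2\sqcup\{s\}$, where the extra color $s$ will hold the partial sum $x+x_\mu$. A \emph{coloring} is a family of finite sets $A_q\subset\NN$, for $q\in Q$, with $A_{f_1}=\{\rho_1\}$ and $A_{f_2}=\{\rho_2\}$. We call $(j,q)$ a \emph{$Q_i$-point} if $q\in Q_i$ and $j\in A_q$. Put
\[
G_q(z)=\sum_{j\in A_q}z^j,\qquad D_q(z)=\sum_{(q',\epsilon):\ \delta(q',\epsilon)=q}z^{-\epsilon}G_{q'}(z),
\]
where $\epsilon\in\{0,1\}$. Take further variables $t_q$ for $q\in Q$, and $v_1,v_2$. Define
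\begin{align*}
\mathbf G&=\sum_{q\in Q}t_qG_q(z),\\
\mathbf c&=\sum_{\delta(q',\epsilon)=q}2z^{-\epsilon}\,\frac{t_q^2}{t_{q'}}
+\frac{t_{\iota_1}t_\mu}{t_s}+\frac{t_st_\nu}{t_{\iota_2}}
+(1+z^{-1})\sum_{i=1}^2\sum_{q\in Q_i}\frac{v_i^2}{t_q},
\end{align*}
where the first sum in $\mathbf c$ runs over all transitions of both automata. Expand
\[
4\mathbf G^2+\mathbf c\,\mathbf G=\sum_\theta F_\theta(z)\,\theta
\]
in monomials $\theta$ in the variables $t_q,v_i$. The coefficients of each $F_\theta$ are nonnegative integers.

Consider a monomial $\omega/t_q$ of $\mathbf c$. By (A2), $t_q$ does not divide $\omega$. Multiplying by $t_{q'}$ gives $\omega$ if $q'=q$, and otherwise gives a \emph{stray} monomial $\omega t_{q'}/t_q$. A stray monomial determines $q$. The different numerators $\omega$ that occur over a given $t_q$ are pairwise coprime and have degree $2$. So a stray monomial also determines $\omega$ and $q'$. This gives the complete list of the $F_\theta$ in Table \ref{table}.

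\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Monomial $\theta$ & $F_\theta$ & Mask $e(\theta,j)$\\ \hline
$t_q^2$, $q\notin\{\iota_1,\iota_2,s\}$ & $4G_q^2+2D_q$ & $4$ ($j$ even), $1$ ($j$ odd)\\
$t_q^2$, $q\in\{\iota_1,\iota_2,s\}$ & $4G_q^2$ & $0$\\
$t_{\iota_1}t_\mu$ & $8G_{\iota_1}G_\mu+G_s$ & $4$\\
$t_st_\nu$ & $8G_sG_\nu+G_{\iota_2}$ & $4$\\
other $t_qt_{q'}$, $q\ne q'$ & $8G_qG_{q'}$ & $1$\\
$v_i^2$ & $(1+z^{-1})\sum_{q\in Q_i}G_q$ & $12$\\
stray, from a transition & $2\kappa\, G_{q'}$ & $1$\\
other stray & $\kappa\, G_{q'}$ & $0$\\ \hline
\end{tabular}
\medskip
\caption{The coefficients $F_\theta$ and their masks. Here $\kappa$ is one of $1$, $z^{-1}$, $1+z^{-1}$.}\label{table}
\end{table}

For a mask $e$, let $V_e$ be the set of $c\in\NN$ with $c+e\in\Sigma_3$ and $c+e<27$. Explicitly,
\begin{align*}
V_0&=\{0,1,3,4,9,10,12,13\},& V_1&=\{0,2,3,8,9,11,12\},\\
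V_4&=\{0,5,6,8,9\},& V_{12}&=\{0,1\}.
\end{align*}
A coloring is \emph{valid at $j$} if, for every $\theta$, the coefficient of $z^j$ in $F_\theta$ lies in $V_{e(\theta,j)}$. It is \emph{valid} if it is valid at every $j\in\ZZ$. Validity at $j<-1$ is automatic.

\begin{lem}\label{lem:complete}
The two chains of a solution, together with $A_s=\{x+x_\mu\}$, form a valid coloring.
\end{lem}

\begin{proof}
Distinct points of a chain have numbers that differ by at least $2$. This settles the last three rows of Table \ref{table}. In the second row the coefficients are $0$ or $4$. In the third and fourth rows they are $0$ or $9$. In the fifth row they are $0$ or $8$, by Lemma \ref{lem:sidon}.

Consider the first row. The coefficient of $z^j$ in $D_q$ is at most $1$. It vanishes unless $j$ or $j+1$ is on the chain to which $q$ belongs. Sums of two distinct elements of $A_q$ are all different, and none equals $2a$ with $a\in A_q$.

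Suppose $j=a+a'$ with $a>a'$ in $A_q$. Then $a<j<j+1<2a$, so neither $j$ nor $j+1$ is on the chain. The coefficient of $z^j$ in $F_\theta$ is then $8$, which lies in $V_1$ and in $V_4$. For any other odd $j$ the coefficient is $0$ or $2$, which lies in $V_1$. For any other even $j=2a$, the term $z^j$ occurs in $D_q$ exactly when $(a,q)$ is on the chain, because $q$ is not an initial state. So the coefficient is $4+2=6$ or $0$, which lies in $V_4$.
\end{proof}

\begin{lem}\label{lem:sound}
(1) If a coloring is valid at all $j<J$, then the coefficient of $z^J$ in each $F_\theta$ is at most $32+4|Q|$.

(2) Every valid coloring arises from a unique solution as in Lemma \ref{lem:complete}.
\end{lem}

\begin{proof}
Assume validity at all $j<J$. The row for $v_i^2$ gives:
\begin{enumerate}
\item[(a)] For $j<J$, at most one $Q_i$-point has its number in $\{j,j+1\}$.
\end{enumerate}

Let $q\in Q_i$ with $q\ne\iota_i$, and let $0\le 2a<J$. A \emph{child} of $(a,q)$ is a $Q_i$-point $(2a+\epsilon,q')$ with $\delta(q',\epsilon)=q$. The coefficient of $z^{2a}$ in $4G_q^2+2D_q$ is congruent to $4\chi+2c$ modulo $8$. Here $\chi$ is $1$ if $a\in A_q$ and $0$ otherwise, and $c$ is the number of children. By (a) we have $c\le1$. The even elements of $V_4$ are $0,6,8$, so $c=\chi$. Thus:
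\begin{enumerate}
\item[(b)] For $q\ne\iota_i$ and $2a<J$, the pair $(a,q)$ is a $Q_i$-point exactly when it has a child.
\end{enumerate}

Since $1\notin V_4$, the third and fourth rows give:
\begin{enumerate}
\item[(c)] $A_s\cap[0,J)\subset A_{\iota_1}+A_\mu$, and $A_{\iota_2}\cap[0,J)\subset A_s+A_\nu$.
\end{enumerate}

By (A1) and (b), every $Q_i$-point below $J$ other than $(\rho_i,f_i)$ is the child of a $Q_i$-point, which we call its parent. No such point has the number $0$. Indeed its parent would be a second point at $0$, by (A2), and this contradicts (a). So passing to parents decreases the number, and eventually reaches $(\rho_i,f_i)$. By (a), two points below $J$ with the same parent coincide. Hence the $Q_i$-points below $J$ lie on a single line of descent from the root, along which the numbers at least double at each step.

If this line contains a point of color $\iota_i$, then it ends there by (A1), and it is the chain of an $i$-good number. So (A3) and (c) show that $A_s$ has at most one element below $J$.

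It follows that each $A_q$ has at most one element in $[J/2,J)$, and at most two in $[J/2,J]$. In any representation of $J$ as a sum of two nonnegative integers, one of them lies in $[J/2,J]$. So the coefficient of $z^J$ in $G_qG_{q'}$ is at most $4$. The linear terms of $F_\theta$ contribute at most $4|Q|$. This proves (1).

For (2), statements (a)--(c) hold for every $J$. By (b), the line of descent from the root continues until it reaches the color $\iota_i$. It must do so because the sets $A_q$ are finite. Thus the $Q_1$-points form the chain of a $1$-good number $x$, and the $Q_2$-points form the chain of a $2$-good number $y$. By (c), $A_s=\{x+x_\mu\}$ and $y=x+x_\mu+x_\nu$.
\end{proof}

\subsection{Specialization: Proof of Theorem \ref{thm:quad}}

Let $\beta$ be a power of $3$ with $\beta>2(32+4|Q|)$. The number $(\beta-27)/2$ has ternary expansion $1\cdots1000$. For a mask $e$ put $\tilde e=e+(\beta-27)/2$. For integers $0\le c<\beta/2$ we then have
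\begin{equation}\label{eq:mask}
c+\tilde e<\beta,\qquad\text{and}\qquad c+\tilde e\in\Sigma_3\iff c\in V_e .
\end{equation}

Give the variables $t_q,v_i$ distinct positive integer weights, chosen so that the finitely many monomials $\theta$ have distinct weights $|\theta|$. Choose an integer $m$ greater than twice the absolute value of the weight of every variable, of every $\theta$, and of every monomial of $\mathbf c$. Substitute
\[
t_q=\beta^{|t_q|},\qquad v_i=\beta^{|v_i|},\qquad z=\beta^m .
\]
Then $z^2\mathbf c$ becomes a positive integer $c^*$. Define
\[
P(X)=4\beta^{2m}X^2+c^*X,\qquad n_0=\beta^{m\rho_1+|t_{f_1}|}+\beta^{m\rho_2+|t_{f_2}|}.
\]

Let $\alpha\in\Sigma_3$ have digit $0$ at the powers $\beta^{mj+|t_q|}$ with $j\ge0$ and $q\ne f_1,f_2$, and digit $1$ at all other powers of $3$. Let $\eta\in\Sigma_3$ have base $\beta$ digit $\tilde e(\theta,j)$ at each nonnegative place $m(j+2)+|\theta|$, and $0$ at all other places. Both numbers are purely periodic in base $\beta$ with period $2m$, so they are rational. Only $n_0$ depends on $p$.

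For $n\in\NN$, the conditions $n\in\Sigma_3$ and $n+\alpha\in\Sigma_3$ say that $n$ is a sum of distinct powers $\beta^{mj+|t_q|}$ with $q\ne f_1,f_2$. Equivalently, $n+n_0$ is the value of $\mathbf G$ for a coloring, and this coloring is unique. Write $F_{\theta,j}$ for the coefficient of $z^j$ in its $F_\theta$. Then
\begin{equation}\label{eq:digits}
P(n+n_0)+\eta=\sum_{j,\theta}\bigl(F_{\theta,j}+\tilde e(\theta,j)\bigr)\,\beta^{m(j+2)+|\theta|},
\end{equation}
summed over the nonnegative places. These places are distinct, and those belonging to $j$ precede those belonging to $j+1$.

If the coloring is valid, then \eqref{eq:mask} shows that \eqref{eq:digits} has no carries and lies in $\Sigma_3$. Conversely, suppose that \eqref{eq:digits} lies in $\Sigma_3$. We prove validity at $J$ by induction on $J$. If the coloring is valid at all $j<J$, then Lemma \ref{lem:sound}(1) gives $F_{\theta,j}<\beta/2$ for all $j\le J$. So no carry occurs up to and including the places belonging to $J$. By \eqref{eq:mask} the coloring is valid at $J$.

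Thus the set \eqref{eq:three} is in bijection with the valid colorings. By Lemmas \ref{lem:complete} and \ref{lem:sound} these correspond to the solutions, and by Lemma \ref{lem:solutions} to $S(p)$. \qed

\section{The Erd\H{o}s problem for linear recurrences}\label{sec:lrs}

\subsection{A recurrence of order $7$: Proof of Theorem \ref{thm:lrs}}

Keep the notation of the last subsection, and put $B=\beta^{2m}$. Given a program $p$, compute $n_0$. Then compute $n_1\ge 0$ such that $T_n:=B^{n+n_1}$ satisfies $P(n+n_0)\le T_n/2$ for all $n\ge0$. This also gives $n\le T_n/2$.

By periodicity, $\alpha(1-T_n)$ and $\eta(1-T_n)$ are the least nonnegative residues of $\alpha$ and $\eta$ modulo $T_n$. They are integers in $\Sigma_3$, and are less than $T_n/2$. Define
\[
u_n=\bigl(P(n+n_0)+\eta(1-T_n)\bigr)+T_n\bigl(n+\alpha(1-T_n)\bigr)+T_n^2\,n .
\]
This is a positive integer. It has the form $g_0(n)+g_1(n)B^n+g_2(n)B^{2n}$, with polynomials $g_0,g_1,g_2$ of degrees $2,1,1$. So $u$ satisfies the stated recurrence, and $u_0,\dots,u_6$ are computable from $p$.

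The two bracketed integers lie in $[0,T_n)$. Hence $u_n\in\Sigma_3$ exactly when both brackets and $n$ lie in $\Sigma_3$. Adding $T_n\eta$ to the first bracket, or $T_n\alpha$ to the second, only appends digits $0$ and $1$. The results are $P(n+n_0)+\eta$ and $n+\alpha$. Therefore $E(u)$ is the set \eqref{eq:three}, and it is in bijection with $S(p)$.

This proves the hardness statements in (1) and (2). The two problems lie in $\Sigma^0_1$ and $\Sigma^0_2$ respectively, because the relation $n\in E(u)$ is decidable.

For (3), let $p$ search for a contradiction in ZFC, and signal infinitely often if it finds one. The argument above can be formalized in ZFC. It shows that $E(u)$ is empty if ZFC is consistent, and infinite otherwise. Now apply G\"odel's second incompleteness theorem. \qed

\subsection{Double roots: Proof of Proposition \ref{prop:double}}

For some positive integer $D$ we have $Du_n=\sum_{i=0}^d\ell_i(n)3^{in}$, where the $\ell_i\in\ZZ[X]$ have degree at most $1$. We may assume that $u_n\ge0$ for large $n$, since negative integers are not in $\Sigma_3$.

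Beyond a computable threshold, the pattern of borrows between the terms of this sum does not depend on $n$. Then the $i$-th base $3^n$ digit of $Du_n$ is $g_i(n)$ or $3^n-1-g_i(n)$, for a fixed polynomial $g_i\in\ZZ[X]$ of degree at most $1$ with $g_i(n)\ge0$. Let $\lambda(n)$ be the ternary length of $n$ plus a suitable constant. The ternary expansion of $Du_n$ consists of $d+1$ blocks. Each is a run of $n-\lambda(n)$ equal digits, followed by the $\lambda(n)$ digits of $g_i(n)$ or their complements.

The set $D\cdot(\Sigma_3\cap\NN)$ is recognized by a finite automaton. A long run of equal digits acts on its states in a way that depends only on the length of the run modulo a fixed integer. A second automaton, reading the digits of $n$, can compute $n-\lambda(n)$ modulo that integer. It can also compute the action of each of the $d+1$ short words. Hence $E(u)$ is recognized by a finite automaton that we can construct, and its emptiness and finiteness are decidable. \qed

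\section{Remaining cases}

Two cases close to the original questions are not covered. First, the sequences in Theorem \ref{thm:lrs} have repeated characteristic roots, all powers of $3$. The method says nothing about recurrences with simple roots, such as $2^n$ or the Fibonacci numbers. Second, the families in Theorem \ref{thm:univ} use many multipliers. We do not know whether limiting dimensions can be computed for the families $\sC(1,p(3^k))$ with a single multiplier.

\end{document}
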